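\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]

\def\bbf{{\mathbb F}}
\def\bbr{{\mathbb R}}
\def\bbz{{\mathbb Z}}
\def\CP{{\mathbb C\mathbb P}}
\def\cald{{\mathcal D}}
\def\calo{{\mathcal O}}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{A short proof of the twin theorem for Hirzebruch surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Boyer, Huang, Legendre and T{\o}nnesen-Friedman on weighted extremal K\"ahler twins and extremal Sasaki twins over Hirzebruch surfaces. The potentials for which an admissible metric is weighted extremal are the roots of one quadratic equation. This yields existence and uniqueness of twins on all the surfaces at once, and the exact range of K\"ahler classes with admissible twins. The Sasaki--Einstein case follows from a pointwise curvature argument, which shows that a compact Sasaki--Einstein $5$-manifold with a twin is covered by the round sphere.
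\end{abstract}

\maketitle

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}\label{intro}

This note gives a short proof of the main theorem of Boyer, Huang, Legendre and T{\o}nnesen-Friedman on twins \cite[Theorem 1]{BHLT}. Let $(N,J,g,\omega)$ be a K\"ahler surface. A function $f$ is a \emph{Killing potential} if $J\nabla f$ is a Killing field, or equivalently if $\Hess f$ is $J$-invariant. Following Apostolov and Calderbank \cite{AC21}, we call $g$ \emph{$(f,4)$-extremal} if both $f$ and
\begin{equation}\label{wscal}
Scal_{f,4}(g)=f^2Scal(g)-6f\Delta_gf-12|df|_g^2
\end{equation}
are Killing potentials, where $\Delta_g$ is the non-negative Laplacian. The condition is unchanged when $g$ or $f$ is multiplied by a positive constant. For $f=1$ it says that $g$ is extremal in the sense of Calabi \cite{Cal82}. The following two notions come from \cite{BHLT}.

\begin{definition}
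Let $f_1,f_2$ be positive Killing potentials with non-constant ratio. The pairs $(g,f_1)$ and $(g,f_2)$ are \emph{$4$-weighted extremal K\"ahler twins} if $g$ is $(f_i,4)$-extremal for $i=1,2$.
\end{definition}

\begin{definition}
Two extremal Sasaki structures \cite{BGS08} on a compact manifold are \emph{extremal Sasaki twins} if they share their CR structure and their Reeb fields commute and are not proportional.
\end{definition}

K\"ahler twins were first seen among LeBrun's solutions of the Einstein--Maxwell equations \cite{LeB16}, for which \eqref{wscal} is constant. Sasaki twins have since appeared on joins \cite{BT26} and in the toric CR Yamabe problem \cite{LST26}.

Let $\bbf_n=\mathbb P(\calo\oplus\calo(n))\to\CP^1$, $n\geq0$, be a Hirzebruch surface. Let $C$ be a fibre and $E$ a section with $E^2=-n$, so that the K\"ahler cone is given by $\Omega\cdot C>0$ and $\Omega\cdot E>0$. Admissible metrics on $\bbf_n$ are recalled in \S\ref{admissible}. The following statement contains \cite[Theorem 1]{BHLT}.

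\begin{theorem}\label{main}
The following hold for every $n\geq 0$.
\begin{itemize}
\item[1)] A K\"ahler class $\Omega$ on $\bbf_n$ contains an admissible metric with a pair of $4$-weighted extremal K\"ahler twins if and only if
\begin{equation}\label{cone}
2\,\Omega\cdot E>(n-2)\,\Omega\cdot C .
\end{equation}
These classes form a non-empty open subcone, which is the whole K\"ahler cone when $n\leq2$.
\item[2)] There is a K\"ahler metric on $\bbf_n$, with $[\omega/2\pi]$ integral and primitive, whose Boothby--Wang manifold carries a pair of extremal Sasaki twins.
\item[3)] An admissible metric is $(f,4)$-extremal for at most two rays of positive Killing potentials $f$. In particular, an admissible extremal metric has at most one twin up to scale.
\item[4)] No Sasaki--Einstein structure on a circle bundle over $\bbf_n$ has an extremal Sasaki twin. This applies in particular to the circle bundle of the canonical bundle.
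\end{itemize}
\end{theorem}

For $n\geq3$, the twins of \cite{BHLT} are obtained for $x\leq 2/n$, where $x\in(0,1)$ is the parameter used there for the class. Condition \eqref{cone} is the larger range $x<n/(2n-2)$. Part 4) is a special case of a rigidity statement.

\begin{theorem}\label{rigid}
A compact connected Sasaki--Einstein $5$-manifold that has an extremal Sasaki twin has constant sectional curvature $1$.
\end{theorem}

The round sphere does have twins \cite[Proposition 1]{AC21}. It is observed in \cite{BHLT} that the sphere is the only known Sasaki--Einstein example, and Theorem \ref{rigid} explains this in dimension five.

The proof in \cite{BHLT}, the only earlier one that we know, starts from the formula of \cite{AMT22} for the metric attached to a given potential. It equates the results for two potentials and studies the resulting conics, with separate arguments for $n=0$, for $n=1,2$ and for $n\geq3$. The statements in 3) and 4) are then derived from the classification of extremal toric metrics on quadrilaterals. Here we fix the metric and solve for the potential. Parts 1)--3) are then read off from the single equation \eqref{quad}. Part 4) needs no description of the Sasaki--Einstein metric at all.

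Several ingredients are not new. The ansatz is Calabi's \cite{Cal82}, in the form given in \cite{ACGT08}. Its reduction to an ordinary differential equation in the weighted case is in \cite{LeB16,AMT22}, and quartic profiles are familiar from these papers and from \cite{ACG16,AC21}. Steps 1 and 3 in the proof of Proposition \ref{classification} adapt to all admissible metrics two tests applied to extremal ones in \cite[\S6.1]{BHLT}: the vanishing of a quadratic term and the absence of a pole. Formula \eqref{KE} is also the starting point of \cite[\S5.1]{BHLT}, where it is evaluated at the vertices of the moment polytope. We take its Hessian instead. No result of \cite{BHLT} is used below, and the independent theorem proved there on constant scalar curvature rays is not revisited.

In \S\ref{background} we recall what is needed from Sasaki geometry. Parts 1)--3) of Theorem \ref{main} are proved in \S\ref{kahler}. Theorem \ref{rigid} and part 4) are proved in \S\ref{sasaki}.

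\section{Background on Sasaki geometry}\label{background}

Let $(M,\cald,J,\xi)$ be a Sasaki $5$-manifold with contact form $\eta$. Its transverse K\"ahler metric is $g=\frac12d\eta(\cdot,J\cdot)$ and its Sasaki metric is $g+\eta^2$. The Sasaki metric is Einstein if and only if $Ric(g)=6g$. It has constant curvature $1$ if and only if $g$ has constant holomorphic sectional curvature $4$. If $\omega$ is a K\"ahler form on a compact surface and $[\omega/2\pi]$ is integral, the Boothby--Wang construction gives a Sasaki structure on the corresponding circle bundle, whose transverse metric is the given one up to a constant factor. See \cite[Chapter 7]{BG08} for these facts.

We pass between the two kinds of twins with the following result.

\begin{lemma}[{\cite[Lemma 2 and Theorem 1]{AC21}}]\label{dictionary}
The Sasaki--Reeb fields $\xi'$ of $(\cald,J)$ that commute with $\xi$ correspond bijectively, by $f=\eta(\xi')$, to the positive $\xi$-invariant Killing potentials of $g$. Two such fields commute if and only if their potentials Poisson commute. The Sasaki structure $(\cald,J,\xi')$ is extremal if and only if $g$ is $(f,4)$-extremal.
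\end{lemma}

\section{The K\"ahler setting: twins on Hirzebruch surfaces}\label{kahler}

\subsection{Admissible metrics}\label{admissible}
We recall the standard construction \cite{Cal82,ACGT08}, normalized so as to include $n=0$. Let $(\Sigma,g_\Sigma,\omega_\Sigma)$ be the round sphere of area $2\pi$, and let $\theta$ be a connection form on a circle bundle over $\Sigma$ with $d\theta=n\omega_\Sigma$. Fix a real number $k>n$ and put
$$\ell(z)=k+nz,\qquad -1\leq z\leq1 .$$
Let $F$ be a smooth function on $[-1,1]$ such that
\begin{equation}\label{boundary}
F>0\ \text{ on }(-1,1),\qquad F(\pm1)=0,\qquad F'(\pm1)=\mp2\ell(\pm1).
\end{equation}
Then
$$
g=\ell\,g_\Sigma+\frac{\ell}{F}\,dz^2+\frac F\ell\,\theta^2,\qquad
\omega=\ell\,\omega_\Sigma+dz\wedge\theta
$$
extend to a K\"ahler structure on $\bbf_n$ with $E=\{z=-1\}$. These metrics and their constant multiples are called \emph{admissible}. We have
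\begin{equation}\label{class}
[\omega]\cdot C=4\pi,\qquad [\omega]\cdot E=2\pi(k-n).
\end{equation}
Thus the rays of the K\"ahler cone are parametrized by $k>n$, and \eqref{cone} reads $k+2>2n$. For $n\geq1$ the parameter of \cite{BHLT} is $x=n/k$. If $f$ is invariant under the circle action on the fibres, and primes denote $\partial/\partial z$, then
\begin{equation}\label{formulas}
Scal(g)=\frac{4-F''}{\ell},\qquad
\Delta_gf=\frac{\Delta_\Sigma f-(Ff')'}{\ell},\qquad
|df|^2_g=\frac{|d_\Sigma f|^2+Ff'^2}{\ell}.
\end{equation}

The circle action has momentum $z$. The lifted rotations of $\Sigma\subset\bbr^3$ have momenta $\ell y$, where $y$ is the restriction to $\Sigma$ of a linear function. With $r=\max y$,
\begin{equation}\label{harmonic}
\Delta_\Sigma y=4y,\qquad |d_\Sigma y|^2=2(r^2-y^2).
\end{equation}
For $n\geq1$ these isometries form the group $U(2)/\bbz_n$, a maximal compact subgroup of $\mathrm{Aut}(\bbf_n)$ \cite{Cal82}. So every Killing potential has the form
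\begin{equation}\label{potentials}
f=\phi(z)+\ell(z)\,y,\qquad \phi\text{ affine}.
\end{equation}
For $n=0$ the metric is a product, and its holomorphic Killing fields are sums of Killing fields of the factors. Hence \eqref{potentials} holds again, with one exception. If the fibre factor is also round, that is $F=k(1-z^2)$, then \eqref{potentials} gives the circle-invariant Killing potentials, and any Killing potential becomes invariant after a rotation of that factor.

\subsection{Weighted extremal admissible metrics}
For $t\in\bbr$ and $w\in(-1,1)$ put
$$
F_t=(1-z^2)\,\ell+t(1-z^2)^2,\qquad f_w=\ell+w\,(n+kz).
$$
The $F_t$ are exactly the polynomials of degree at most $4$ that satisfy the endpoint conditions in \eqref{boundary}. Since $f_w(\pm1)=(k\pm n)(1\pm w)$, every positive affine function on $[-1,1]$ is a multiple of exactly one $f_w$.

\begin{proposition}\label{classification}
Let $g$ be the admissible metric given by $k$ and $F$, and let $f$ be any positive Killing potential. Then $g$ is $(f,4)$-extremal if and only if $F=F_t$ and $f$ is a multiple of $f_w$, where
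\begin{equation}\label{quad}
(k+2+2t)\,w^2+3n\,w-6t=0 .
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $f$ has the form \eqref{potentials}. Indeed, in the exceptional case $n=t=0$ the claim is that $f$ is constant, and this is unaffected by a rotation. By \eqref{formulas} and \eqref{harmonic},
\begin{equation}\label{master}
Scal_{f,4}(g)=\frac{L(f)}{\ell}-24\,(\phi y+r^2\ell),
\end{equation}
where
\begin{equation}\label{L}
L(f)=f^2(4-F'')+6ff'F'-12f'^2F=4f^2-f^5\,(F/f^3)''.
\end{equation}

\emph{Step 1: $f$ must depend on $z$ alone.} The expression $L(f)$ is a polynomial of degree at most two in $y$, and the coefficient of $y^2$ is $L(\ell)$. The function $F/\ell^3$ has a maximum at some $z_1\in(-1,1)$, and there $L(\ell)\geq4\ell^2>0$ by \eqref{L}. Suppose that $Scal_{f,4}(g)$ is a Killing potential. It is circle-invariant, so by \eqref{potentials} it is given on the level $z=z_1$ by an affine function on $\bbr^3\supset\Sigma$. By \eqref{master}, the same is then true of $y^2$. This forces $y=0$.

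We may therefore take $f=f_w$. By \eqref{master} and \eqref{potentials}, $g$ is $(f,4)$-extremal if and only if $L(f)$ is $\ell$ times an affine function of $z$.

\emph{Step 2: $F$ must be some $F_t$.} As $f'$ is constant, successive differentiation gives
\begin{align*}
L(f)'&=8ff'-f^2F'''+4ff'F''-6f'^2F',\\
L(f)''&=8f'^2-f^2F^{(4)}+2ff'F'''-2f'^2F'',\\
L(f)'''&=-f^2F^{(5)}.
\end{align*}
So $L(f)$ is a polynomial of degree at most $2$ if and only if $F$ is a polynomial of degree at most $4$, that is, $F=F_t$ for some $t$.

\emph{Step 3: divisibility by $\ell$.} Let $F=F_t$ and write $L(f_w)=L_0+L_1z+L_2z^2$. Whether or not $n=0$, this is $\ell$ times an affine function if and only if
$$\rho:=n^2L_0-nkL_1+k^2L_2$$
vanishes. Now $\rho$ is a polynomial in $n,k,t,w$, so it is enough to compute it for real $n\neq0$. It then equals $n^2L(f_w)(z_0)$, where $z_0=-k/n$. Put $p=1-z_0^2$. At $z_0$ we have
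\begin{gather*}
f_w=nwp,\qquad f_w'=n+kw,\\
F=tp^2,\qquad F'=\frac{p\,(n^2+4tk)}{n},\qquad F''=4k+\frac{4t\,(3k^2-n^2)}{n^2}.
\end{gather*}
Substituting in \eqref{L}, we get
\begin{align*}
L(f_w)(z_0)&=p^2\big[\,4n^2(1-k)w^2-4t(3k^2-n^2)w^2\\
&\qquad\qquad+6w(n+kw)(n^2+4tk)-12t(n+kw)^2\,\big]\\
&=2n^2p^2\big[\,(k+2+2t)w^2+3nw-6t\,\big].
\end{align*}
Hence $\rho$ is $2(k^2-n^2)^2$ times the left-hand side of \eqref{quad}.
\end{proof}

\subsection{Existence and uniqueness of twins}

\begin{proof}[Proof of Theorem \ref{main}, parts 1)--3)]
1) Equation \eqref{quad} says that $t=\tau(w)$, where
$$
\tau(w)=\frac{(k+2)w^2+3nw}{2(3-w^2)},\qquad -1<w<1 .
$$
Every value $t$ of $\tau$ gives a metric. Indeed,
$$
2\tau(w)+n=\frac{(k+2-n)w^2+3n(1+w)}{3-w^2}\geq0,
$$
and for $t\geq-n/2$ and $|z|<1$ we have
$$
\frac{F_t}{1-z^2}\ \geq\ k+nz-\frac n2(1-z^2)=k-n+\frac n2(1+z)^2>0 .
$$
By Proposition \ref{classification}, the class given by $k$ therefore contains admissible twins if and only if $\tau$ is not injective on $(-1,1)$. Now
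$$
\tau'(w)=\frac{3\,\big(nw^2+2(k+2)w+3n\big)}{2(3-w^2)^2}.
$$
The numerator is strictly increasing on $[-1,1]$, is positive at $w=1$, and equals $6(2n-k-2)$ at $w=-1$. So $\tau$ fails to be injective exactly when $k+2>2n$, which is \eqref{cone}. For $n\leq2$ every K\"ahler class satisfies \eqref{cone}.

2) Take $k=3n+1$. Then $k+2>2n$, so there are twins $(g,f_{w_1})$ and $(g,f_{w_2})$. By \eqref{class}, $[\omega/2\pi]$ takes the coprime values $2$ and $2n+1$ on the basis $C,E$ of $H_2(\bbf_n,\bbz)$. It is therefore integral and primitive. Both potentials are functions of $z$, so they Poisson commute. By Lemma \ref{dictionary} they define extremal Sasaki twins on the Boothby--Wang manifold.

3) The metric determines $t$. The left-hand side of \eqref{quad} is a non-zero polynomial in $w$, since $k+2+2t$ and $t$ cannot both vanish. So it has at most two roots. If $g$ is extremal, one of them corresponds to $f=1$, which leaves at most one twin. By Lemma \ref{dictionary} the same count holds for its extremal Sasaki twins.
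\end{proof}

\begin{remark}
Two distinct roots of \eqref{quad} satisfy $n(3+w_1w_2)+(k+2)(w_1+w_2)=0$. These are the conics of \cite[\S3.3]{BHLT} in other coordinates. For example, let $n=1$ and $k=1/x$. The constant potential is $w_1=-x$, and then $f_{w_2}$ is a multiple of $1+bz$ with
$$b=-\frac{x(1-4x+x^2)}{1+2x-3x^2+2x^3}.$$
For $x\neq2-\sqrt3$ this is the twin of Calabi's metric on $\bbf_1$ found in \cite[Proposition 1]{BHLT}.
\end{remark}

\section{The Sasaki setting: twins of Sasaki--Einstein metrics}\label{sasaki}

We write curvature tensors so that $R(X,Y,Y,X)$ is the sectional curvature of an orthonormal pair $X,Y$. The tensor $R_0$ of constant holomorphic sectional curvature $4$ is given by
$$R_0(X,Y,Y,X)=|X|^2|Y|^2-g(X,Y)^2+3g(JX,Y)^2 .$$
In complex dimension two its Ricci tensor is $6g$. The next statement is purely local.

\begin{proposition}\label{local}
Let $g$ be a K\"ahler metric with $Ric(g)=6g$ on a complex surface, not necessarily compact. If $g$ is $(f,4)$-extremal, then $R=R_0$ at every point where $df\neq0$.
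\end{proposition}

\begin{proof}
Let $K=J\nabla f$. Bochner's formula for a Killing potential gives $d\Delta_gf=2Ric(\nabla f,\cdot)=12\,df$. So locally $\Delta_gf=12f+c$ for a constant $c$, and
\begin{equation}\label{KE}
Scal_{f,4}(g)=-12\,\big(|K|^2+4f^2\big)-6cf .
\end{equation}
Hence $|K|^2+4f^2$ has $J$-invariant Hessian. Since $K$ is Killing and $df(X)=g(JX,K)$,
$$
\tfrac12\Hess\big(|K|^2+4f^2\big)(X,X)=|\nabla_XK|^2+4f\Hess f(X,X)-R(X,K,K,X)+4g(JX,K)^2 .
$$
The first two terms on the right are unchanged under $X\mapsto JX$, because $K$ is holomorphic and $f$ is a Killing potential. Therefore $R(X,K,K,X)-4g(JX,K)^2$ is $J$-invariant. So is
$$R_0(X,K,K,X)-4g(JX,K)^2=|X|^2|K|^2-g(X,K)^2-g(JX,K)^2 .$$
It follows that the quadratic form
$$q(X)=(R-R_0)(X,K,K,X)$$
is $J$-invariant. Work at a point where $K\neq0$. The kernel of $q$ contains $K$, hence also $JK$. On the orthogonal complex line, $J$-invariance makes $q$ a multiple of $g$. The trace of $q$ is $Ric(K,K)-6|K|^2=0$. Thus $q=0$.

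On a K\"ahler surface the self-dual Weyl tensor is determined by the scalar curvature \cite{Der83}. As $R$ and $R_0$ have the same Ricci tensor, $R-R_0$ is the anti-self-dual Weyl tensor $W^-$, a symmetric bilinear form on $\Lambda^-$. So $q=0$ says that the quadratic form of $W^-$ vanishes on all the elements $(K\wedge X)^-$. These fill out $\Lambda^-$: both $K^\perp$ and $\Lambda^-$ have dimension three, and $|(K\wedge X)^-|^2=\frac12|K\wedge X|^2$. Hence $W^-=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $\xi$ be the Reeb field of the Sasaki--Einstein structure, let $\xi'$ be that of the twin, and put $f=\eta(\xi')$. By Lemma \ref{dictionary} the transverse metric $g$ is $(f,4)$-extremal.

The field $\xi'$ preserves $(\cald,J,\xi)$, so it is Killing for the Sasaki--Einstein metric. If $f$ were equal to a constant $a$ on an open set, the contact field $\xi'-a\xi$ would vanish there. Being Killing, it would vanish everywhere, contrary to the definition of twins. So $df\neq0$ on a dense set. By Proposition \ref{local} and continuity, $g$ has constant holomorphic sectional curvature $4$. The Sasaki metric therefore has constant curvature $1$.
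\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 4)]
Let $M$ be a circle bundle over $\bbf_n$. The exact sequence
$$\pi_2(M)\longrightarrow\pi_2(\bbf_n)=\bbz^2\longrightarrow\pi_1(S^1)=\bbz$$
shows that $\pi_2(M)\neq0$. So $M$ is not covered by $S^5$ and has no metric of constant curvature $1$. By Theorem \ref{rigid}, no Sasaki--Einstein structure on $M$ has a twin.
\end{proof}

\begin{remark}
The last proof applies to circle bundles over any compact simply connected surface with $b_2\geq2$. In particular it recovers \cite[Corollary 1]{BHLT}, which concerns the blow-up of $\CP^2$ at three points.
\end{remark}

\begin{thebibliography}{ACGT08}

\bibitem[AC21]{AC21}
V.~Apostolov and D.~M.~J. Calderbank, \emph{The CR geometry of weighted extremal K\"ahler and Sasaki metrics}, Math. Ann. \textbf{379} (2021), 1047--1088. Numbering as in arXiv:1810.10618.

\bibitem[ACG16]{ACG16}
V.~Apostolov, D.~M.~J. Calderbank and P.~Gauduchon, \emph{Ambitoric geometry I: Einstein metrics and extremal ambik\"ahler structures}, J. Reine Angew. Math. \textbf{721} (2016), 109--147.

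\bibitem[ACGT08]{ACGT08}
V.~Apostolov, D.~M.~J. Calderbank, P.~Gauduchon and C.~W. T{\o}nnesen-Friedman, \emph{Hamiltonian 2-forms in K\"ahler geometry III. Extremal metrics and stability}, Invent. Math. \textbf{173} (2008), 547--601.

\bibitem[AMT22]{AMT22}
V.~Apostolov, G.~Maschler and C.~W. T{\o}nnesen-Friedman, \emph{Weighted extremal K\"ahler metrics and the Einstein--Maxwell geometry of projective bundles}, Comm. Anal. Geom. \textbf{30} (2022), 689--744.

\bibitem[BG08]{BG08}
C.~P. Boyer and K.~Galicki, \emph{Sasakian geometry}, Oxford University Press, 2008.

\bibitem[BGS08]{BGS08}
C.~P. Boyer, K.~Galicki and S.~R. Simanca, \emph{Canonical Sasakian metrics}, Comm. Math. Phys. \textbf{279} (2008), 705--733.

\bibitem[BHLT24]{BHLT}
C.~P. Boyer, H.~Huang, E.~Legendre and C.~W. T{\o}nnesen-Friedman, \emph{Twins in K\"ahler and Sasaki geometry}, arXiv:2411.13502 (2024).

\bibitem[BT26]{BT26}
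C.~P. Boyer and C.~W. T{\o}nnesen-Friedman, \emph{Robustness of CSC Sasaki existence under the join operation}, arXiv:2604.09893 (2026).

\bibitem[Cal82]{Cal82}
E.~Calabi, \emph{Extremal K\"ahler metrics}, Seminar on Differential Geometry, Ann. of Math. Stud., vol.~102, Princeton University Press, 1982, pp.~259--290.

\bibitem[Der83]{Der83}
A.~Derdzi\'nski, \emph{Self-dual K\"ahler manifolds and Einstein manifolds of dimension four}, Compositio Math. \textbf{49} (1983), 405--433.

\bibitem[LeB16]{LeB16}
C.~LeBrun, \emph{The Einstein--Maxwell equations and conformally K\"ahler geometry}, Comm. Math. Phys. \textbf{344} (2016), 621--653.

\bibitem[LST26]{LST26}
E.~Legendre, C.~Scarpa and C.~W. T{\o}nnesen-Friedman, \emph{The toric CR Yamabe problem}, arXiv:2607.27441 (2026).

\end{thebibliography}

\end{document}
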